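\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title{A short proof of the classical Weyl law for Schr\"odinger operators on
complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Dai and Yan \cite{BDY} proved that a Schr\"odinger operator
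$H=\Delta+V$ on a complete Riemannian manifold obeys the classical Weyl law
whenever an invariant $c_\delta(\la)$, built from the geometry and from the
growth and oscillation of $V$, tends to zero. We give a short variational proof
of this theorem in its full generality. We divide $H-\la$ by an explicit weight
and average Dirichlet--Neumann bracketing over geodesic balls centered at all
points of the manifold. Apart from basic spectral theory, the proof needs only
the Rauch comparison theorem and Weyl's law for the Euclidean unit ball. It also
shows that the assumptions on the derivatives of the curvature can be dropped.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $H=\Delta+V$ be a Schr\"odinger operator with a confining potential on a
complete Riemannian manifold $(M,g)$ of dimension $n$. Let $\N(\la)$ be the
number of its eigenvalues smaller than $\la$, counted with multiplicity. The
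classical Weyl law is the statement that, as $\la\to\infty$,
\begin{equation}\label{weyl}
\N(\la)\sim\Phi(\la):=\kappa_n\int_M(\la-V)_+^{n/2}\,\dvol,
\qquad \kappa_n:=(2\pi)^{-n}\omega_n ,
\end{equation}
where $\omega_n$ is the volume of the unit ball $\BB\subset\R^n$.

On $\R^n$, sufficient conditions for \eqref{weyl} were found in
\cite{dWM,Roz,Tach}, among other works. Dai and Yan \cite{DY} treated manifolds
of bounded geometry, assuming that the volume of $\{V<\la\}$ is a doubling
function of $\la$. Braverman, Dai and Yan \cite{BDY} then removed both
restrictions. Their criterion, $c_\delta(\la)\to0$, covers potentials such as
$\ln\ln|x|$ on $\R^n$ and the squared distance on hyperbolic space. They also
gave examples in which both the criterion and \eqref{weyl} fail. The purpose of
this paper is to give a simpler proof of their theorem.

\subsubsection{Comparison with the earlier proof}

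The proof in \cite{BDY} cuts $M$ into Voronoi-type cells with uniformly
Lipschitz boundaries. On these cells it establishes uniform Sobolev
inequalities, Gaussian heat kernel bounds and a remainder estimate for a heat
parametrix. A quantitative Karamata-type Tauberian theorem then converts these
into eigenvalue counts. The bottom of the potential well and the layer where $V$
is close to $\la$ require separate arguments.

None of these steps is needed here. We use overlapping geodesic balls, so there
are no cells to construct. After scaling, each ball is almost isometric to
$\BB$, so the min--max principle gives its spectrum with the required
uniformity. A weight lets us treat all parts of the well in the same way, and
the only Tauberian step is a difference quotient.

\subsubsection{Sources of the method}

From \cite{BDY} we take the scale $a(\la)$, the volume bound behind
Lemma~\ref{weight}(3), and the idea of applying the hypothesis to a point $x$ at
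its own level $V(x)$, which is used there for the bottom of the well. No result
of \cite{BDY} is assumed.

The general techniques are also well known. Changing the inner product while
preserving the number of negative eigenvalues is the idea of the
Birman--Schwinger principle. Averaging over the position of a localization
region is the sliding method of Conlon, Lieb and Yau \cite{CLY}, and continuous
families of balls of variable radius appear in Solovej--Spitzer \cite{SS}. The
use of Bessel's inequality in Lemma~\ref{bracket} follows Berezin \cite{Ber},
Li--Yau \cite{LY} and Kr\"oger \cite{Kr}; compare the averaged variational
principle of \cite{HS,EHIS}. Deducing Weyl's law from a Riesz mean is standard;
see \cite{Gei,Fr}. Our contribution is the weight \eqref{w}, which makes these
techniques work under the hypothesis of \cite{BDY}.

\subsection{Notations and the main result}

The manifold $(M,g)$ is connected and complete, and $\Delta\ge0$. The potential
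$V$ is continuous, tends to $+\infty$ at infinity, and is normalized by $V\ge1$.
Then $H$ is essentially self-adjoint on $C_c^\infty(M)$, has discrete spectrum,
and has form domain
\[
\D:=\Big\{u\in W^{1,2}(M):\int_M Vu^2<\infty\Big\}.
\]
Functions are real valued. Integrals are taken with respect to $\dvol$ unless
another measure is shown, and $|U|$ is the volume of $U$. We write $B_r(x)$ for
the closed geodesic ball, $\inj_x$ for the injectivity radius at $x$, $\sec$ for
the sectional curvature, and $\osc_UV:=\sup_UV-\inf_UV$.

We recall the quantities introduced in \cite{BDY}. Put $\Omega_\la:=\{V<\la\}$
and $\sigma(\la):=|\Omega_\la|$. For $\delta\in(0,1)$ and large $\la$, let
\begin{align*}
a(\la)&:=\sup\{s\ge0:\ 2\sigma(\la-s)\ge\sigma(\la+s)\},\\
d_\delta(\la)&:=\sup\Big\{s>0:\ \la^{n/2}\sigma(s)\le
   \delta\int_M(\la-V)_+^{n/2}\Big\},\\
\Sigma_\delta(\la)&:=\Omega_{\la+\delta a(\la)}\setminus\Omega_{d_\delta(\la)},\\
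b_\delta(\la)&:=\sup\big\{r\ge0:\ r<\inj_x\text{ and }
   \osc_{B_r(x)}V\le\delta^2a(\la)\text{ for all }x\in\Sigma_\delta(\la)\big\}.
\end{align*}
On the open $b_\delta(\la)$-neighborhood of $\Sigma_\delta(\la)$, let
$R_\delta(\la)$ be the supremum of the norm of the curvature operator, and let
$S_\delta(\la)$ and $T_\delta(\la)$ be the corresponding suprema for its first
and second covariant derivatives. Finally, set
\[
K_\delta:=R_\delta+S_\delta^{2/3}+T_\delta^{1/2},
\qquad
c_\delta(\la):=\frac{1}{a(\la)\,b_\delta(\la)^2}+\frac{K_\delta(\la)}{a(\la)} .
\]

\begin{thm}[{\cite[Theorem 1.4]{BDY}}]\label{main}
Suppose that $\lim_{\la\to\infty}c_\delta(\la)=0$ for every sufficiently small
$\delta>0$. Then $\N(\la)\sim\Phi(\la)$ as $\la\to\infty$.
\end{thm}

The hypothesis requires in particular that $a(\la)>0$ for large $\la$. From now
on we assume the hypothesis, and we take $\la$ so large that $a(\la)>0$ and
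$\Phi(\la)>0$.

\begin{rem}
Beyond the positivity of $a(\la)$, the hypothesis is used only to obtain
Proposition~\ref{flat}(1). So \eqref{weyl} holds under that pointwise condition,
which involves neither $d_\delta$ nor any derivative of the curvature.
\end{rem}

\subsection{Organization}

Section~\ref{ideas} introduces the weight, the weighted operator and the
bracketing inequalities. Section~\ref{local} studies the geometry and the
spectrum of the balls. Section~\ref{proof} proves Theorem~\ref{main} by
integrating over their centers.

\section{Main ideas and ingredients of the proof}\label{ideas}

Bracketing with overlapping domains works for Riesz means, that is, for sums
$\sum_k(t-\alpha_k)_+$ over the eigenvalues $\alpha_k$ of an operator. The
counting function is then recovered from a difference quotient in $t$. For $H$
itself this loses too much, because the terms of the sum can have size $\la$,
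while the growth of $\sigma$ is controlled only over steps of size $a(\la)$. We
therefore divide $H-\la$ by a weight, chosen so that both sizes become of order
one.

\subsection{The weight}

Define
\begin{equation}\label{w}
w:=a(\la)+|\la-V|,\qquad p:=\frac{\la-V}{w},\qquad
X:=\Omega_{\la+a(\la)},\qquad I:=\int_X w^{n/2}.
\end{equation}
These objects, and those built from them below, depend on $\la$.

\begin{lem}\label{weight}
The weight has the following properties.
\begin{enumerate}[(1)]
\item $a(V(x))\le w(x)$ for every $x\in M$.
\item $|p|<1$ on $M$, and $p\le-\frac12$ on $M\setminus X$.
\item $I\le3\cdot2^{n/2}\kappa_n^{-1}\,\Phi(\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=a(\la)$.

(1) Let $\mu=V(x)$ and $\ell=|\la-\mu|$. If $s\ge\ell$ and
$2\sigma(\mu-s)\ge\sigma(\mu+s)$, then the monotonicity of $\sigma$ gives
\[
2\sigma\big(\la-(s-\ell)\big)\ge2\sigma(\mu-s)\ge\sigma(\mu+s)
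\ge\sigma\big(\la+(s-\ell)\big).
\]
Hence $s-\ell\le a$, and so $a(\mu)\le a+\ell=w(x)$.

(2) The first claim holds because $a>0$. Outside $X$ we have $V-\la\ge a$, so
$w\le2(V-\la)$.

(3) Letting $s\uparrow a$ in $\sigma(\la+s)\le2\sigma(\la-s)$, we get
$|X|\le2\,|\{V\le\la-a\}|$. Therefore $a^{n/2}|X|\le2\int_M(\la-V)_+^{n/2}$. On
$X$ we have $w\le2\max\{a,(\la-V)_+\}$, and the claim follows by integration.
\end{proof}

\subsection{The weighted operator and its Riesz mean}

For an open set $U\subset M$, let $\langle\cdot,\cdot\rangle_U$ and
$\|\cdot\|_U$ denote the inner product and the norm of $L^2(U,w\,\dvol)$, and
put
\[
q_U(u):=\int_U\big(|\nabla u|^2+(V-\la)u^2\big)
       =\int_U\big(|\nabla u|^2-p\,w\,u^2\big).
\]
For fixed $\la$, the ratio $w/V$ lies between two positive constants. Thus
$q_M+2\|\cdot\|_M^2$ is comparable to the quadratic form of $H$, and $q_M$ is a
closed semibounded form in $L^2(M,w\,\dvol)$ with domain $\D$. Let $A$ be the
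associated self-adjoint operator; formally, $A=w^{-1}(H-\la)$.

By the min--max principle, the rank of $\one_{(-\infty,t)}(A)$ is the largest
dimension of a subspace of $\D$ on which $q_M-t\|\cdot\|_M^2$ is negative
definite. For $t=0$ this dimension is $\N(\la)$. For $t=\frac12$ it is at most
$\N(3\la+a(\la))<\infty$, because $w\le a(\la)+\la+V$ implies
\[
q_M(u)-\tfrac12\|u\|_M^2\ \ge\
\tfrac12\int_M\big(|\nabla u|^2+(V-3\la-a(\la))u^2\big).
\]
So the spectrum of $A$ below $\frac12$ consists of finitely many eigenvalues
$\alpha_k$, with eigenfunctions $e_k\in\D$ orthonormal in $L^2(M,w\,\dvol)$, and
\begin{equation}\label{count}
\N(\la)=\#\{k:\alpha_k<0\}.
\end{equation}
The Riesz mean of $A$ is
\[
F(t):=\sum_k(t-\alpha_k)_+,\qquad t\le\tfrac12 .
\]

\subsection{Dirichlet--Neumann bracketing without a partition}

Let $U\subset M$ be a relatively compact domain with smooth boundary. The form
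$q_U$, with domain $W_0^{1,2}(U)$ or $W^{1,2}(U)$, defines a Dirichlet or a
Neumann operator in $L^2(U,w\,\dvol)$. Both have discrete spectrum. Denote their
Riesz means by $F_U^D$ and $F_U^N$.

\begin{lem}\label{bracket}
For $t\le\frac12$ and any set $J$ of indices $k$,
\begin{align}
F_U^D(t)&\le\sum_k(t-\alpha_k)_+\|e_k\|_U^2,\label{dir}\\
F_U^N(t)&\ge\sum_{k\in J}\big(t\|e_k\|_U^2-q_U(e_k)\big).\label{neu}
\end{align}
\end{lem}

\begin{proof}
Let $v_j$ be orthonormal Dirichlet eigenfunctions on $U$, with eigenvalues
$\tau_j$. Extended by zero, they belong to $\D$. The spectral theorem for $A$
gives
\[
t-\tau_j=t\|v_j\|_M^2-q_M(v_j)\le\sum_k(t-\alpha_k)_+\langle v_j,e_k\rangle_U^2 .
\]
Sum over the $j$ with $\tau_j<t$. Bessel's inequality
$\sum_j\langle v_j,e_k\rangle_U^2\le\|e_k\|_U^2$ yields \eqref{dir}.

Now let $v_j$ and $\tau_j$ be the Neumann eigenfunctions and eigenvalues. Since
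$e_k|_U\in W^{1,2}(U)$, the spectral theorem for the Neumann operator gives
\[
t\|e_k\|_U^2-q_U(e_k)\le\sum_j(t-\tau_j)_+\langle v_j,e_k\rangle_U^2 .
\]
Sum over $k\in J$. Bessel's inequality in $L^2(M,w\,\dvol)$, applied to the
extension of $v_j$ by zero, gives $\sum_k\langle v_j,e_k\rangle_U^2\le1$. This
yields \eqref{neu}.
\end{proof}

\subsection{Two classical facts}

\paragraph{Rauch comparison.}
Suppose that $\rho<\inj_y$, that $|\sec|\le\Lambda$ on $B_\rho(y)$, and that
$\theta:=\rho\sqrt\Lambda\in(0,\pi)$. Then, on the ball of radius $\rho$ in the
Euclidean space $(T_yM,g_y)$,
\begin{equation}\label{rauch}
\Big(\frac{\sin\theta}{\theta}\Big)^2g_y\ \le\ \exp_y^*g\ \le\
\Big(\frac{\sinh\theta}{\theta}\Big)^2g_y .
\end{equation}
See \cite[Chapter 6]{Pet}.

\paragraph{Weyl's law for the unit ball.}
Let $0\le\beta_1\le\beta_2\le\cdots$ be either the Dirichlet or the Neumann
eigenvalues of the Euclidean Laplacian on $\BB$. Then
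\begin{equation}\label{ball}
\N_\BB(E):=\#\{j:\beta_j<E\}\sim\kappa_n\,\omega_nE^{n/2},\qquad E\to\infty .
\end{equation}
See \cite[Chapter VI]{CH}, or \cite{NS} for a treatment in all dimensions. No
remainder estimate will be needed.

\section{Local Euclidean analysis}\label{local}

\subsection{The role of \texorpdfstring{$c_\delta(\la)\to0$}{the hypothesis}}

\begin{defn}
Let $\ep\in(0,1)$ and $E>0$, and put $\rho=\ep^{-1}E^{-1/2}$. A point $x\in M$
is \emph{$\ep$-flat at energy $E$} if
\[
\rho<\inj_x,\qquad |\sec|\le\ep E\ \text{ on }B_\rho(x),\qquad
\osc_{B_\rho(x)}V\le\ep E .
\]
\end{defn}

All three conditions persist when $E$ is increased.

\begin{prop}\label{flat}
Let $\ep\in(0,1)$.
\begin{enumerate}[(1)]
\item There is a compact set $Z\subset M$ such that every $x\notin Z$ is
$\ep$-flat at energy $a(V(x))$.
\item For all sufficiently large $\la$, every $x\in M$ is $\ep$-flat at energy
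$w(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $\delta\le\ep$ for which $c_\delta\to0$. For $x$ outside a compact set,
the level $\mu=V(x)$ satisfies $a(\mu)>0$, $\Phi(\mu)>0$ and
$c_\delta(\mu)<\ep^2$. If $s\ge\mu$, then
\[
\mu^{n/2}\sigma(s)\ge\int_M(\mu-V)_+^{n/2}>\delta\int_M(\mu-V)_+^{n/2}.
\]
Hence $d_\delta(\mu)\le\mu$, and so $x\in\Sigma_\delta(\mu)$. From
$c_\delta(\mu)<\ep^2$ we get $b_\delta(\mu)>\ep^{-1}a(\mu)^{-1/2}$ and
$R_\delta(\mu)<\ep\,a(\mu)$. Since $\delta^2\le\ep$, and since the norm of the
curvature operator bounds $|\sec|$, the three conditions follow from the
definitions of $b_\delta$ and $R_\delta$.

(2) For $x\notin Z$, combine (1) with Lemma~\ref{weight}(1). On $Z$ the
injectivity radius has a positive lower bound, and on the $1$-neighborhood of
$Z$ both $V$ and $|\sec|$ are bounded. So there is an $E_0$ such that all points
of $Z$ are $\ep$-flat at energy $E_0$. On $Z$ we have
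$w\ge\la-\max_ZV\ge E_0$ once $\la$ is large.
\end{proof}

\subsection{Sliding balls}

Fix $L\ge1$. For $y\in M$, set
\[
r(y):=L\,w(y)^{-1/2},\qquad U_y:=\{x\in M:\ d(x,y)<r(y)\}.
\]
We will average over $y$ with respect to the measure
\[
d\nu(y):=\frac{\dvol(y)}{\omega_n\,r(y)^n}
        =\frac{w(y)^{n/2}}{\omega_nL^n}\,\dvol(y).
\]
From now on, $o(1)$ denotes a quantity that tends to zero as $\la\to\infty$ with
$L$ fixed, \emph{uniformly in all other variables}: points of $M$, functions,
indices and the parameter $t$.

By Proposition~\ref{flat}(2), $2r(y)<\inj_y$ for all $y$ when $\la$ is large.
Moreover, on the ball of radius $2r(y)$ about $y$,
\begin{equation}\label{euclid}
\exp_y^*g=(1+o(1))\,g_y,\qquad w=(1+o(1))\,w(y),\qquad p=p(y)+o(1),
\end{equation}
where the first relation is a two-sided bound between quadratic forms. To see
this, apply that proposition with an arbitrarily small $\ep<(2L)^{-2}$. Then
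\eqref{rauch} holds with $\rho=2r(y)$ and $\theta=2L\sqrt\ep$, which gives the
first relation. The other two follow from $|w-w(y)|\le|V-V(y)|\le\ep\,w(y)$ and
$|p(y)|<1$.

\begin{lem}\label{slide}
For every $\varphi\in L^1(M)$,
\[
\int_M\Big(\int_{U_y}\varphi\Big)\,d\nu(y)=\int_M\varphi+o(1)\int_M|\varphi| .
\]
\end{lem}

\begin{proof}
By Fubini's theorem, it is enough to show that $Y_x:=\{y:d(x,y)<r(y)\}$
satisfies $\nu(Y_x)=1+o(1)$. If $d(x,y)<\max\{r(x),r(y)\}$, then
$r(y)=(1+o(1))\,r(x)$, by \eqref{euclid} applied at $x$ or at $y$. Hence $Y_x$
lies between two balls centered at $x$, each of radius $(1+o(1))\,r(x)$. By
\eqref{euclid}, both balls have volume $(1+o(1))\,\omega_nr(x)^n$. On $Y_x$ the
density of $\nu$ is $(1+o(1))/(\omega_nr(x)^n)$, and the claim follows.
\end{proof}

\subsection{Weyl's law on each ball}

Let $f(s):=\kappa_n\int_0^{s_+}\tau^{n/2}\,d\tau$, so that
$f'(s)=\kappa_ns_+^{n/2}$.

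\begin{prop}\label{localweyl}
For every $\eta>0$ there is an $L\ge1$ with the following property. For all
sufficiently large $\la$, all $y\in M$, all $|t|\le\frac13$ and both boundary
conditions $\bullet\in\{D,N\}$,
\[
\bigg|\frac{F^\bullet_{U_y}(t)}{\omega_nL^n}-f\big(t+p(y)\big)\bigg|
\le\eta\,\one_X(y).
\]
\end{prop}

\begin{proof}
By \eqref{ball} and dominated convergence on $[0,2]$,
\begin{equation}\label{model}
\frac1{\omega_nL^n}\sum_j\big(s-L^{-2}\beta_j\big)_+
=\int_0^{s_+}\frac{\N_\BB(L^2\tau)}{\omega_nL^n}\,d\tau\ \longrightarrow\ f(s)
\qquad(L\to\infty),
\end{equation}
uniformly for $s\le2$. Fix $L$ so that the error in \eqref{model} is at most
$\eta/2$ for both boundary conditions.

Let $y\notin X$. By Lemma~\ref{weight}(2) and \eqref{euclid}, we have
$p\le-\frac13$ on $U_y$ for large $\la$. Then
$q_{U_y}\ge\frac13\|\cdot\|_{U_y}^2$, so both $F^\bullet_{U_y}(t)$ and
$f(t+p(y))$ vanish.

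Let $y\in X$, and identify $T_yM$ isometrically with $\R^n$. The substitution
$\tilde u(z)=u(\exp_y(r(y)z))$ identifies the Dirichlet and Neumann form domains
on $U_y$ with those on $\BB$. Since $r(y)^2w(y)=L^2$, \eqref{euclid} gives
\[
\frac{q_{U_y}(u)}{\|u\|_{U_y}^2}
=(1+o(1))\,L^{-2}\,\frac{\int_\BB|\nabla\tilde u|^2\,dz}{\int_\BB\tilde u^2\,dz}
-p(y)+o(1).
\]
By the min--max principle, the $j$-th eigenvalue on $U_y$ is
\[
\tau_j=(1+o(1))\,L^{-2}\beta_j-p(y)+o(1).
\]
Note that $t+p(y)\le\frac43$. So if $\beta_j>2L^2$ and $\la$ is large, both
$(t-\tau_j)_+$ and $(t+p(y)-L^{-2}\beta_j)_+$ vanish. For the remaining indices,
whose number is bounded in terms of $L$ and $n$, these two quantities differ by
$o(1)$. Thus
\[
F^\bullet_{U_y}(t)=\sum_j\big(t+p(y)-L^{-2}\beta_j\big)_+ +o(1),
\]
and the choice of $L$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{proof}

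In this section, $C$ denotes constants depending only on $n$.

\subsection{Asymptotics of the Riesz mean}

For $|t|\le\frac13$, let
\[
G(t):=\int_Mf(t+p)\,w^{n/2}=\omega_nL^n\int_Mf\big(t+p(y)\big)\,d\nu(y).
\]
By Lemma~\ref{weight}(2), the integrand vanishes outside $X$, and
$G'(t)=\kappa_n\int_X(t+p)_+^{n/2}w^{n/2}$. We have $pw=\la-V$, and the function
$s\mapsto s_+^{n/2}$ is $\frac12$-H\"older on $[-2,2]$. Therefore
\begin{equation}\label{G}
0\le G(t)\le CI,\qquad0\le G'(t)\le CI,\qquad
|G'(t)-\Phi(\la)|\le C|t|^{1/2}I .
\end{equation}

\begin{prop}\label{riesz}
As $\la\to\infty$, we have $\sup_{|t|\le1/4}|F(t)-G(t)|/I\to0$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,\frac1{12})$ and take $L$ from Proposition~\ref{localweyl}. Let
$|t|\le\frac14$ and let $\la$ be large.

\emph{Lower bound.} By Proposition~\ref{localweyl} and \eqref{dir}, for every
$y\in M$,
\[
\omega_nL^n\big(f(t+p(y))-\eta\one_X(y)\big)
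\le F^D_{U_y}(t)\le\sum_k(t-\alpha_k)_+\|e_k\|_{U_y}^2 .
\]
Integrate the two outer terms against $\nu$, and apply Lemma~\ref{slide} to
$\varphi=we_k^2$. This gives $G(t)-\eta I\le(1+\eta)F(t)$. By \eqref{G},
\[
F(t)\ge G(t)-C\eta I .
\]

\emph{Upper bound.} Let $J=\{k:\alpha_k<t\}$. For $k\in J$, put
\[
\varphi_k:=(t+\eta+p)\,w\,e_k^2-|\nabla e_k|^2 .
\]
Since $\int_M|\nabla e_k|^2=\alpha_k+\int_Mp\,w\,e_k^2\le\frac54$, we have
$\int_M\varphi_k=t+\eta-\alpha_k$ and $\int_M|\varphi_k|\le3$. For large $\la$,
the error term in Lemma~\ref{slide} is therefore at most $\eta$ in absolute
value, for all $k\in J$ at once. Hence
\[
F(t)=\sum_{k\in J}(t-\alpha_k)
\le\int_M\Big(\sum_{k\in J}\int_{U_y}\varphi_k\Big)\,d\nu(y).
\]
By \eqref{neu} and Proposition~\ref{localweyl}, both applied at $t+\eta$,
\[
\sum_{k\in J}\int_{U_y}\varphi_k\le F^N_{U_y}(t+\eta)
\le\omega_nL^n\big(f(t+\eta+p(y))+\eta\one_X(y)\big).
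\]
Using \eqref{G} again, we obtain
\[
F(t)\le G(t+\eta)+\eta I\le G(t)+C\eta I .
\]
Since $\eta$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\subsection{From the Riesz mean to the counting function}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $h\in(0,\frac14]$. By \eqref{count} and a term-by-term comparison,
\[
\frac{F(0)-F(-h)}h\ \le\ \N(\la)\ \le\ \frac{F(h)-F(0)}h .
\]
By Proposition~\ref{riesz}, replacing $F$ with $G$ changes each quotient by
$o(I)$ as $\la\to\infty$. By \eqref{G} and the mean value theorem, each quotient
of $G$ differs from $\Phi(\la)$ by at most $Ch^{1/2}I$. Finally,
$I\le C\Phi(\la)$ by Lemma~\ref{weight}(3). Thus
\[
\limsup_{\la\to\infty}\bigg|\frac{\N(\la)}{\Phi(\la)}-1\bigg|\le Ch^{1/2}.
\]
Letting $h\to0$ gives \eqref{weyl}.
\end{proof}

\end{document}
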